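# Quasi-Perfection and the Limits of Perturbed Stackelberg Games

Claude

*Autonomous unpublished manuscript*

## Abstract

Marchesi, Farina, Kroer, Gatti, and Sandholm (2019) defined quasi-perfect Stackelberg equilibrium (QPSE) and stated that all limits of Stackelberg equilibria under polynomial sequence-form perturbations are QPSEs. We show that this statement fails in a $2\times2$ game, and that an open set of games has no QPSE at all. We then prove a sharp replacement. It grants a vanishing tolerance to those deviations that change the follower's response, and it holds for strong equilibria under perturbations that need not be polynomial. The tolerance is negligible even against the follower's rarest mistake if the leader's trembles vanish faster than an optimal rate, or if payoffs are generic. We also give an exact axiomatic characterization of the limits of strong equilibria, and we settle the three questions that Marchesi et al. left open. Perturbations do not reach every QPSE. Polynomials do not reach every limit, whereas algebraic functions do. An exact limit can be recovered from one perturbed game of polynomial size.

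## 1 Introduction

In a *quasi-perfect equilibrium* (van Damme 1984), each player guards against her opponent's mistakes and disregards her own future ones. Miltersen and Sørensen (2010) obtained such equilibria by imposing vanishing lower bounds on sequence probabilities. Gatti, Gilli, and Marchesi (2020) turned this into a characterization and showed that polynomial bounds suffice with two players. In zero-sum games, an exact limit can be computed from one sufficiently small perturbation (Farina, Gatti, and Sandholm 2018).

Less is known when a leader commits to her strategy. Farina et al. (2018) proved that limits of *Stackelberg equilibria (SEs)* of perturbed games are SEs. Marchesi et al. (2019), the work closest to ours, defined QPSE on the model of van Damme. Their main theorem says that limits of SEs under a family of polynomial perturbations are QPSEs. They asked whether every QPSE arises in this way, whether polynomials are a real restriction, and whether a limit can be computed exactly. We know of no later answer to these questions.

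**Our contributions.** The main theorem of Marchesi et al. is false as stated (Observation 2). Its proof uses continuity to carry a strict inequality from untrembled to trembled strategies, although the gap in that inequality may itself vanish. No choice of perturbation and no genericity assumption restores the statement, because QPSEs fail to exist on an open set of payoffs (Observation 1). The conclusion must therefore be relaxed. We prove the following.

- Theorem 1 gives the relaxed conclusion without any polynomiality assumption. It gives a much stronger one under a rate condition, and also for generic payoffs. In the generic case the limit is unique and does not depend on which player trembles faster. Observations 1–4 show that the theorem is sharp.
- Theorem 2 is a two-sided characterization of the limits of strong SEs, by axioms that do not mention lower bounds.
- Observation 5 and Theorem 3 answer the first two open questions negatively. In Theorem 3 the trembles are forced onto an elliptic curve, in contrast with the two-player result of Gatti, Gilli, and Marchesi.
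- Theorem 4 answers the third question positively.

We borrow several tools. Solving one linear program (LP) per response is due to Conitzer and Sandholm (2006). Semialgebraic methods for refinements go back to Blume and Zame (1994) and Govindan and Klumpp (2002). The generic irrelevance of tie-breaking in bimatrix games is due to von Stengel and Zamir (2010).

## 2 Preliminaries

A *Stackelberg extensive-form game (SEFG)* $\Gamma$ is a finite perfect-recall game between a leader $\ell$ and a follower $f$. We write $\mathcal Z$ for its leaves, $\mathcal A$ for its actions, $u_i\in\mathbb R^{\mathcal Z}$ for the payoffs, and $\mathcal C(h)>0$ for the chance probability of node $h$. Every information set $I$ has a set $A(I)$ of at least two actions. Player $i$'s behavioral strategies form the set $\Pi_i$. A pure strategy $s$ selects an action $s(J)$ at every information set $J$ of its player, and we also view it as a set of actions.

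We use the sequence form (von Stengel 1996). Let $\Sigma_i$ be player $i$'s set of sequences, and let $\sigma(I)$ be her sequence leading to $I$. An action is identified with the sequence that it ends. A *realization plan* is a vector $r\ge0$ satisfying the *flow equations*
$$r(\emptyset)=1,\qquad r(\sigma(I))=\sum_{a\in A(I)}r(a).$$
The leader's plans are denoted by $x$ and the follower's by $y$. For a node $h$, $x(h)$ and $y(h)$ are their values on the sequences leading to $h$. Utilities extend to the bilinear forms $u_i(x,y)=\sum_z u_i(z)\mathcal C(z)x(z)y(z)$. Limits of equilibria are always taken in behavioral strategies.

A profile is an *SE* if the follower best responds and every commitment has some best response under which the leader does no better. It is a *strong SE (SSE)* if the last condition holds for all best responses.

A strategy $\pi_f$ is a *sequential best response* to a completely mixed $\pi_\ell$ if, at every information set $J$ of the follower, each action it uses begins an optimal continuation conditional on $J$.

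The strategy $\pi_\ell/_I\hat\pi_\ell$ follows $\hat\pi_\ell$ at and after $I$, and $\pi_\ell$ elsewhere. Here $I$ may be a fictitious set $I_\emptyset$ that precedes all others, with $\sigma(I_\emptyset)=\emptyset$.

## 3 Definitions of Quasi-Perfection with Commitment

A *tremble system* assigns to every strategy $\hat\pi_i$ of each player a sequence of completely mixed strategies $\hat\pi_{i,k}\to\hat\pi_i$. Fix such a system and a profile $\pi=(\pi_\ell,\pi_f)$. Let $x_k$ and $y_k$ be the plans of $\pi_{\ell,k}$ and $\pi_{f,k}$.

A *deviation* is a pair $(I,\hat\pi_\ell)$, where $I$ is an information set of the leader or $I_\emptyset$. A *reply* to it is a strategy $\hat\pi_f$ that is a sequential best response to $\pi_{\ell,k}/_I\hat\pi_{\ell,k}$ for all large $k$. The corresponding *gain* is
$$G_k=\frac{u_\ell(\pi_{\ell,k}/_I\hat\pi_\ell,\ \hat\pi_{f,k})-u_\ell(\pi_{\ell,k}/_I\pi_\ell,\ \pi_{f,k})}{x_k(\sigma(I))}.$$

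**Definition 1** (Marchesi et al. 2019). A profile $\pi$ is a *QPSE* if, for some tremble system:

(i) $\pi_f$ is a sequential best response to $\pi_{\ell,k}$ for all large $k$;

(ii) every deviation has a reply with $G_k\le0$ for all large $k$.

It is a *strong* QPSE, or *QPSSE*, if in addition every reply satisfies this inequality.

The original definition speaks of limit points and leaves the quantifier on $k$ implicit. We read it as requiring convergence, and as applying to all large $k$. The counterexample in Observation 2 does not depend on this reading.

**Observation 1.** *There is a game tree with a nonempty open set of payoffs for which no QPSE exists.*

Proofs not given in the main text appear in the Appendix. The difficulty is that the leader at $I$ ignores her mistakes after $I$ but counts her mistakes elsewhere. Two of her information sets may then want to steer the follower in opposite directions. We therefore relax only the comparisons in which the follower's response changes.

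**Definition 2.** *Coarse* QPSEs and QPSSEs are defined as in Definition 1, except that for replies $\hat\pi_f\ne\pi_f$ the inequality is $G_k\le\tau_k$. Here $\tau_k\to0$ is one nonnegative sequence, common to all deviations. They are called *fine* if moreover $\tau_k=o(\mu_k)$, where $\mu_k=\min_\sigma y_k(\sigma)$.

Both notions retain van Damme's exact inequality when the response stays fixed. A fine QPSE also excludes any gain comparable to the probability of the follower's rarest mistake. We have
$$\text{QPSE}\ \Rightarrow\ \text{fine QPSE}\ \Rightarrow\ \text{coarse QPSE}\ \Rightarrow\ \text{SE}.$$
For the last implication, take $I=I_\emptyset$, let $k\to\infty$, and use that the best-response correspondence is closed.

## 4 Perturbation Schemes and Their Limits

**Definition 3.** *Bounds* for player $i$ are a positive vector $\xi_i\in\mathbb R^{\Sigma_i}$ with $\xi_i(\emptyset)=1$. Their *ratio* is
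$$\rho(\xi_i)=\max_{I,\,a\in A(I)}\frac{\xi_i(a)}{\xi_i(\sigma(I))}.$$
In the game $\Gamma(\xi)$, player $i$ is confined to the set $R_i(\xi)$ of plans $r\ge\xi_i$. A sequence $(\xi_k)$ is *admissible* if both players' ratios tend to zero.

An *analytic scheme* consists of bounds $\xi_\ell(\delta)$ and $\xi_f(\epsilon)$, given by convergent power series, whose ratios vanish as $\delta,\epsilon\downarrow0$. We denote its games by $\Gamma(\delta,\epsilon)$. Its *order* $d$ is the largest order of vanishing at $0$ of a nonzero linear combination of the follower's bounds.

The family of Marchesi et al. consists of the polynomial schemes with $\delta=\epsilon$. The *standard scheme*, due to Miltersen and Sørensen, has bounds $\delta^{|\sigma|}$ and $\epsilon^{|\sigma|}$. Its order is the length of the follower's longest sequence.

Our main result is proved in Section 6.

**Theorem 1.**

(a) *In every SEFG and for every admissible sequence $(\xi_k)$, each limit point of SSEs of $\Gamma(\xi_k)$ is a coarse QPSSE.*

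(b) *Take any SEFG and any analytic scheme of order $d$. If $\epsilon_k\to0$ and $\delta_k=o(\epsilon_k^d)$, each limit point of SSEs of $\Gamma(\delta_k,\epsilon_k)$ is a fine QPSSE.*

(c) *Fix a game tree, its chance probabilities, and an analytic scheme. For almost every $u_f$, and every $u_\ell$ outside finitely many hyperplanes depending on $u_f$, the game $\Gamma(\delta,\epsilon)$ has exactly one SE for all small $\delta,\epsilon$. This SE converges to a single fine QPSSE as $(\delta,\epsilon)\to(0,0)$, at any relative speed.*

Perturbed games have SSEs, so part (b) and compactness restore existence.

**Corollary 1.** *Every SEFG has a fine QPSSE.*

By Observation 1, the tolerance cannot be set to zero in any part of Theorem 1. The next observation shows that the rate in (b) is optimal, and that "coarse" cannot become "fine" in (a).

**Observation 2.** *Let $d\ge1$ and $(\delta_k,\epsilon_k)\to(0,0)$, with $\limsup\delta_k/\epsilon_k^d>0$. There is an SEFG whose standard scheme has order $d$ and in which a limit point of SSEs of $\Gamma(\delta_k,\epsilon_k)$ is not a fine QPSE. In particular, the main theorem of Marchesi et al. fails in a $2\times2$ game.*

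*Proof.* Pass to a subsequence with $\delta_k\ge c\,\epsilon_k^d$ for some $c>0$, and fix $0<p^*<\min(c,1)$. The leader chooses $U$ or $D$. Without observing her, the follower chooses up to $d$ times between *stop*, which ends the game, and *go*. The payoffs, with the leader's first, are:

| | stop at some point | go $d$ times |
|---|---|---|
| $U$ | $0,\ 0$ | $-1,\ p^*-1$ |
| $D$ | $0,\ 0$ | $0,\ p^*$ |

Let $p$ be the probability of $U$ and $q$ that of the second column. The leader earns $-pq$.

If $p>p^*$, every best response has $q=\epsilon_k^d$. Letting $p\downarrow p^*$ shows that every SE pays at least $-p^*\epsilon_k^d$. If $p<p^*$, then $q=1-o(1)$, and the leader earns at most $-\delta_k(1-o(1))<-p^*\epsilon_k^d$. So for large $k$ every SE has $p=p^*$ and $q=\epsilon_k^d$, and is strong.

Any limit thus has $p=p^*$. Take any tremble system, and let $q_k>0$ be the probability of the second column under $\pi_{f,k}$. The deviation to $D$ earns $0$ against every reply. Hence $G_k=p^*q_k\ge p^*\mu_k>0$ for every $k$.

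For the last claim, take $d=1$, $\delta_k=\epsilon_k$, and $p^*=1/2$. ∎

The other two restrictions in Theorem 1 are also needed.

**Observation 3.** *There is a $2\times2$ game in which, for every admissible sequence, some limit of SEs is not a coarse QPSE. Thus (a) and (b) do not extend from SSEs to SEs.*

**Observation 4.** *There is a nonempty open set of games each of which has a polynomial scheme with a limit of SSEs that is not a fine QPSE. Thus the exceptional set in (c) must depend on the scheme.*

We turn to the converse direction.

**Observation 5.** *There is a nonempty open set of games with a QPSSE that is not a limit of SEs for any admissible sequence.*

Nevertheless, the limits can be described in the language of Definition 1. The required axiom says that nobody plays an action less often than someone who does not intend to play it.

**Definition 4.** A tremble system is *coherent* if the following holds for each $i$ and $k$. The map $\hat\pi_i\mapsto\hat\pi_{i,k}$ is continuous, and the realization probability of any sequence $a$ under $\hat\pi_{i,k}$ is minimized by every $\hat\pi_i$ with $\hat\pi_{ia}=0$.

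**Theorem 2.** *For a profile $\pi$ of an SEFG, the following are equivalent.*

1. *There is a coherent tremble system such that, for every $k$, $\pi_f$ is a sequential best response to $\pi_{\ell,k}$, and*
$$u_\ell(\pi_{\ell,k},\pi_{f,k})\ge u_\ell(\hat\pi_{\ell,k},\hat\pi_{f,k})$$
*for every $\hat\pi_\ell$ and every sequential best response $\hat\pi_f$ to $\hat\pi_{\ell,k}$.*
2. *$\pi$ is a limit of SSEs for some admissible sequence.*
3. *$\pi$ is a limit of SSEs of $\Gamma(\epsilon,\epsilon)$ for an analytic scheme whose bounds are algebraic functions.*

*Statements 2 and 3 remain equivalent with SEs in place of SSEs.*

Algebraic functions cannot be replaced by polynomials, even for limits that satisfy Definition 1.

**Theorem 3.** *There is an SEFG without chance that has a pure QPSSE $\pi$ with the following properties. It is a limit of SSEs under an analytic scheme. It is not a limit of SEs under any scheme in which the follower's bounds are polynomials, or even rational functions.*

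Theorems 2 and 3 are proved in Section 7.

## 5 Best Responses in Perturbed Games

From now on, ratios are smaller than $1/|\mathcal A|$. For $\theta\in\Pi_i$, define a plan by $r_\theta(\emptyset)=1$ and
$$r_\theta(a)=\xi_i(a)+\theta_a\Big(r_\theta(\sigma(I))-\sum_{a'\in A(I)}\xi_i(a')\Big),\qquad a\in A(I).\tag{1}$$
The term in parentheses is positive, and we call it the *free mass* at $I$. The map $\theta\mapsto r_\theta$ is a homeomorphism onto $R_i(\xi)$, and the behavioral strategy of $r_\theta$ is within $|\mathcal A|\rho(\xi_i)$ of $\theta$.

For the follower we write $y_\theta$. Since (1) is affine in each local distribution, $y_\theta$ is a convex combination, with positive weights, of the plans $y_s$ with $s$ pure and $s\subseteq\operatorname{supp}\theta$.

For a pure $s$ and a follower's action $b\in A(J)$, let
$$v_{s,b}(x)=\sum_z u_f(z)\mathcal C(z)x(z),$$
where $z$ ranges over the leaves whose path contains $b$ and agrees with $s$ after $b$. Put
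$$v_b=\max_s v_{s,b},\qquad v_J=\max_{b\in A(J)}v_b,\qquad \gamma_b=v_J-v_b,\qquad g_{s,b}=v_{s,s(J)}-v_{s,b}.$$
The *regret* $\gamma_b$ is Lipschitz in $x$, and $g_{s,b}$ is linear. Let $B(x)=\{b:\gamma_b(x)=0\}$. The sequential best responses to a completely mixed $x$ are the strategies supported in $B(x)$.

By backward induction, $s\subseteq B(x)$ if and only if all $g_{s,b}(x)\ge0$, and then $g_{s,b}(x)=\gamma_b(x)$. The same induction gives
$$v_J-v_{s,s(J)}=\sum_{J'}\gamma_{s(J')},\tag{2}$$
where $J'$ ranges over $J$ and the follower's information sets reachable from $J$ under $s$. The commitments that induce $s$ form the polytope
$$P_s=\{x\in R_\ell(\xi):g_{s,b}(x)\ge0\text{ for all }b\}.$$

The "only if" part of the first claim below is Theorem 2 of Marchesi et al., which is unaffected by our counterexamples.

**Lemma 1.** *In $\Gamma(\xi)$, $y_\theta$ is a best response to $x$ if and only if $\operatorname{supp}\theta\subseteq B(x)$. Moreover, $(x,y_\theta)$ is an SSE if and only if, for each pure $s\subseteq\operatorname{supp}\theta$, the pair $(x,s)$ maximizes $u_\ell(x',y_{s'})$ over all pure $s'$ and $x'\in P_{s'}$.*

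*Proof.* Telescoping with the flow equations gives $u_f(x,y)=c(x)-\sum_b\gamma_b(x)y(b)$, with $c(x)$ independent of $y$. The sum is at least $\sum_b\gamma_b(x)\xi_f(b)$. By (1), $y_\theta$ attains this bound exactly when $\operatorname{supp}\theta\subseteq B(x)$. The second claim follows by decomposing $y_\theta$ into the plans $y_s$. ∎

**Lemma 2.** *Suppose that SSEs $(x_k,y_k)$ converge to $\pi$ along an admissible sequence. Then $(x_k,y_{\pi_f})$ is an SSE of $\Gamma(\xi_k)$ for all large $k$.*

*Proof.* Write $y_k=y_{\theta_k}$. Then $\theta_k\to\pi_f$, so eventually $\operatorname{supp}\pi_f\subseteq\operatorname{supp}\theta_k$. Apply Lemma 1. ∎

We need some terminology for analytic schemes. An *arc* is a vector of convergent power series, and $\operatorname{ord}$ is the order of vanishing at $0$. We repeatedly use that a nonzero series has constant sign for small positive arguments.

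A pair $(x,s)$, with $x$ an arc, is *feasible* if $x(\delta)\in P_s(\delta)$ for all small $\delta$. Only the right-hand sides of the constraints of $P_s(\delta)$ depend on $\delta$, so each of its finitely many basic solutions is an arc. A feasible pair whose arc is basic is a *candidate*. For small $\delta$, the vertices of $P_s(\delta)$ are exactly the points $x(\delta)$ with $(x,s)$ a candidate.

## 6 Limits of SSEs are Coarse or Fine QPSSEs

### Arbitrary payoffs

The point of the next lemma is that its tolerance does not involve the follower's bounds.

**Lemma 3.** *Let $(\xi_k)$ be admissible, and let $(x_k,y_{\pi_f})$ be SSEs of $\Gamma(\xi_k)$. Suppose that the behavioral strategies $\pi_{\ell,k}$ of $x_k$ converge to $\pi_\ell$. Then, along a subsequence, $\pi$ satisfies the definition of a coarse QPSSE with*
$$\tau_k=K\big(\rho(\xi_{\ell,k})+\|\pi_{\ell,k}-\pi_\ell\|_\infty\big),\qquad \mu_k\ge\min_\sigma\xi_{f,k}(\sigma),$$
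*where $K$ depends only on $\Gamma$.*

*Proof.* Write $\rho_k=\rho(\xi_{\ell,k})$.

*The subsequence.* Any sequence in $\mathbb R^n$ has a subsequence on which every linear form has an eventually constant sign (cf. Blume, Brandenburger, and Dekel 1991). Indeed, unless the sequence is zero infinitely often, we may assume that its direction converges to some $v$. This settles the forms that do not vanish at $v$. The others are handled by induction in $\mathbb R^n/\mathbb Rv$. We apply this fact to the vector with entries $\xi_{\ell,k}(\sigma)$ and $x_k(\sigma)\rho_k^m$, for $\sigma\in\Sigma_\ell$ and $0\le m\le|\Sigma_\ell|$.

*The tremble system.* Let $\hat\pi_{f,k}$ be the behavioral strategy of $y_{\hat\pi_f}$ in $\Gamma(\xi_k)$. For $\pi_\ell$, use the given sequence. For $\hat\pi_\ell\ne\pi_\ell$, let $\hat\pi_{\ell,k}$ play each $a\in A(I)$ with probability $\rho_k+(1-|A(I)|\rho_k)\hat\pi_{\ell a}$. Condition (i) follows from Lemma 1, and the bound on $\mu_k$ is immediate.

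Fix a deviation $(I,\hat\pi_\ell)$, and let $\hat x_k$ be the plan of $\pi_{\ell,k}/_I\hat\pi_{\ell,k}$. Every modified action has probability at least $\rho_k$, so $\hat x_k\ge\xi_{\ell,k}$ by induction along sequences. The entries of $\hat x_k$ are fixed linear combinations of the numbers $x_k(\sigma)\rho_k^m$. Hence $B(\hat x_k)$ is eventually constant, and a reply exists.

*Arbitrary replies.* For any reply $\hat\pi_f$, the SSE property gives $u_\ell(\hat x_k,y_{\hat\pi_f})\le u_\ell(x_k,y_{\pi_f})$. Removing the trembles at and after $I$ changes $\hat x_k$ and $x_k$ by at most a constant times
$$x_k(\sigma(I))\big(\rho_k+\|\pi_{\ell,k}-\pi_\ell\|_\infty\big).$$
Thus $G_k\le\tau_k$.

*The reply $\pi_f$.* Suppose that $\pi_f$ is a reply. The plan of $\pi_{\ell,k}/_I\hat\pi_\ell$ minus the plan of $\pi_{\ell,k}/_I\pi_\ell$ equals $x_k(\sigma(I))\,\nu$, for a vector $\nu$ independent of $k$. We have
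$$G_k=u_\ell(\nu,y_{\pi_f}),\qquad \frac{\hat x_k-x_k}{x_k(\sigma(I))}\to\nu .$$
For large $k$, both $x_k$ and $\hat x_k$ lie in $P=\bigcap_{s\subseteq\operatorname{supp}\pi_f}P_s$, and the set of constraints tight at $x_k$ does not depend on $k$. We check that $\nu$ respects these constraints.

If $g_{s,b}$ is tight at $x_k$, then $g_{s,b}(\hat x_k-x_k)\ge0$, so $g_{s,b}(\nu)\ge0$. If the bound on $a$ is tight, then $\pi_{\ell,k}$ plays $a$ with probability at most $\rho_k$. Hence $\pi_{\ell a}=0$, and so $\nu(a)\ge0$.

It follows that $x_k+t\nu\in P$ for small $t>0$. The optimality of $x_k$ yields $G_k\le0$. ∎

*Proof of Theorem 1(a).* Combine Lemmas 2 and 3. ∎

*Proof of Theorem 1(b).* By Lemma 2, we may assume that the SSEs are $(x_k,y_{\pi_f}(\epsilon_k))$ and converge to $\pi$.

The difference between the values $u_\ell(x(\delta),y_s(\epsilon))$ of two candidates has the form $\sum_i\delta^i\phi_i(\epsilon)$, where each $\phi_i$ is a linear combination of the follower's bounds. If the difference is nonzero, it equals $\delta^i(\phi_i(\epsilon)+O(\delta))$ for the first nonzero $\phi_i$, and $\operatorname{ord}\phi_i\le d$. Whenever $\epsilon\to0$ and $\delta=o(\epsilon^d)$, its eventual sign is therefore that of the leading coefficient of $\phi_i$.

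Now slow down the follower's trembles. With $\tau_k$ as in Lemma 3, put
$$\epsilon_k'=\max\{\epsilon_k,\ \tau_k^{1/(d+1)}\}.$$
For large $k$, the games $\Gamma(\delta_k,\epsilon_k)$ and $\Gamma(\delta_k,\epsilon'_k)$ have the same optimal candidates. For each pure $s\subseteq\operatorname{supp}\pi_f$, the point $x_k$ is a convex combination of optimal vertices of $P_s(\delta_k)$. By Lemma 1, $(x_k,y_{\pi_f}(\epsilon_k'))$ is thus an SSE of $\Gamma(\delta_k,\epsilon'_k)$.

Apply Lemma 3 to these games. We get $\tau_k\le(\epsilon_k')^{d+1}$, while $\mu_k$ is at least a constant times $(\epsilon'_k)^d$. ∎

### Generic payoffs

We show that, generically, a single candidate is optimal at all relative speeds. For an arc $x$ and an integer $i\ge0$, let $\mathcal V_i(x)$ consist of the follower's information sets that contain a node $h$ with $\operatorname{ord}x(h)\le i$.

**Lemma 4.** *Almost every $u_f$ has the following property. Let $(x,s)$ be feasible and $i\ge0$. Let $T_i$ consist of the actions $b\ne s(J)$ at sets $J\in\mathcal V_i(x)$ with $\operatorname{ord}g_{s,b}(x)>i$. Let $E_i$ be the space of solutions of the homogeneous flow equations that vanish on*
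$$Z_i=\{\sigma:\operatorname{ord}(x(\sigma)-\xi_\ell(\sigma))>i\}.$$
*Then the forms $g_{s,b}$, $b\in T_i$, are linearly independent on $E_i$.*

We call such $u_f$ *regular*. Under regularity, near-ties of the follower can be made exact without breaking any existing tie.

**Lemma 5.** *Let $u_f$ be regular, let $x$ be an arc in $R_\ell(\xi(\delta))$, and let $i\ge0$. There is an arc $x'=x+O(\delta^{i+1})$ in $R_\ell(\xi(\delta))$ such that, for small $\delta$:*

1. *every bound tight at $x$ is tight at $x'$, and $B(x)\subseteq B(x')$;*
2. *$B(x')$ contains every action $b$ at a set of $\mathcal V_i(x)$ with $\gamma_b(x)=O(\delta^{i+1})$.*

Expand $y_s(\epsilon)=\sum_j y_s^{(j)}\epsilon^j$. For fixed small $\delta$, order the pairs $(x,s)$ with $x\in P_s(\delta)$ lexicographically by $\big(u_\ell(x,y_s^{(j)})\big)_{j\ge0}$. On each $P_s(\delta)$, the successive maximizers form a decreasing chain of faces, so the maximum is attained at a vertex. The comparison between two candidates is the same for all small $\delta$. Hence some candidate is a lexicographic maximizer for all small $\delta$. We call it *leading*.

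The next lemma is the core of the argument. It combines the leading candidate with a competitor, retaining the first where the follower is likely to go and the second where the leader is likely to go.

**Lemma 6.** *Let $u_f$ be regular, $(x,s)$ leading, and $(\hat x,\hat s)$ feasible. Define $D_{ij}\in\mathbb R^{\mathcal Z}$ by*
$$\mathcal C(z)\big[x(z)y_s(z)-\hat x(z)y_{\hat s}(z)\big]=\sum_{i,j}D_{ij}(z)\,\delta^i\epsilon^j .$$
*If $(i,j)$ is coordinatewise minimal among the pairs with $D_{ij}\ne0$, then $u_\ell\cdot D_{ij}\ge0$.*

*Proof.* We write $\equiv$ for congruence modulo $\delta^{i+1}$ between series in $\delta$, and modulo $\epsilon^j$ between series in $\epsilon$. Let
$$\mathcal V=\mathcal V_i(\hat x),\qquad \mathcal W=\{J:y_s(\sigma(J))\not\equiv0\}.$$
Since $y_s(s(J))/y_s(\sigma(J))\to1$, the family $\mathcal W$ contains every set reachable under $s$ from one of its members.

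*Step 1: the two pairs agree at low orders.* Let $[\cdot]$ denote the congruence class. Summing over the leaves below a node $h$ and using minimality, we get
$$[x(h)]\otimes[y_s(h)]=[\hat x(h)]\otimes[y_{\hat s}(h)].\tag{3}$$
We claim that
$$y_s(h)\not\equiv0\ \Longrightarrow\ x(h)\equiv\hat x(h).\tag{4}$$

This holds at the root, and only the step from a leader's node $h$ to a child $h'$ needs an argument. Suppose $y_s(h')=y_s(h)\not\equiv0$, so that $x(h)\equiv\hat x(h)$ by induction. If this class is zero, then $x(h')\equiv0\equiv\hat x(h')$, because plans decrease along paths. Otherwise (3) at $h$ gives $y_s(h)\equiv y_{\hat s}(h)$, and (3) at $h'$ then gives $x(h')\equiv\hat x(h')$. This proves (4). Consequently,
$$u_\ell(\hat x,y_s^{(m)})\equiv u_\ell(x,y_s^{(m)})\qquad\text{for all }m<j.\tag{5}$$

Next, $s$ and $\hat s$ agree on $\mathcal V\cap\mathcal W$. Take $J$ in this family and $h\in J$ with $\hat x(h)\not\equiv0$. Apply (3) and (4) at $h$ and at its child along $b=s(J)$. They show that $y_{\hat s}(\sigma(J))$ and $y_{\hat s}(b)$ both have the order of $y_s(\sigma(J))$. If $\hat s(J)\neq b$, we would instead have $y_{\hat s}(b)=\xi_f(b)=o(y_{\hat s}(\sigma(J)))$.

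*Step 2: projection onto an optimal face.* Let $Q(\delta)$ be the set of plans in $R_\ell(\xi(\delta))$ at which $s(J)$ has zero regret for all $J\in\mathcal W$. By (2), it is the polytope defined by the inequalities $v_{s,s(J)}\ge v_{t,b}$, for $J\in\mathcal W$, $b\in A(J)$, and $t$ pure.

If a pure $t$ agrees with $s$ on $\mathcal W$, then $y_t\equiv y_s$. This follows by induction along sequences: at $J\in\mathcal W$ use (1), and at $J\notin\mathcal W$ both plans are congruent to zero from $\sigma(J)$ onward.

Every point of $Q(\delta)$ lies in $P_t(\delta)$ for such a $t$. Since $(x,s)$ is leading, $x(\delta)$ lexicographically maximizes the forms $u_\ell(\cdot,y_s^{(m)})$, $m<j$, over $Q(\delta)$. The points of $Q(\delta)$ at which these forms have the same values as at $x(\delta)$ therefore make up a nonempty face $\Phi(\delta)$.

At $\hat x$, the regret of $s(J)$ is zero for $J\in\mathcal W\cap\mathcal V$, by Step 1. It is $O(\delta^{i+1})$ for $J\in\mathcal W\setminus\mathcal V$, because $\hat x\equiv0$ below such a set. By (2) and (5), $\hat x$ violates the constraints of $\Phi(\delta)$ by $O(\delta^{i+1})$.

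Hoffman's (1952) bound states that the distance from a point to a nonempty polyhedron is at most the largest constraint violation times a constant depending only on the constraint matrix. Our matrix is independent of $\delta$. So, for some $c$, the polytope
$$\Phi(\delta)\cap\{x'':\|x''-\hat x(\delta)\|_\infty\le c\,\delta^{i+1}\}$$
is nonempty for all small $\delta$. One of its basic solutions is then an arc $x''$ in $\Phi(\delta)$ with $x''\equiv\hat x$.

*Step 3: inducing $\hat s$ at no cost.* We have $\mathcal V_i(x'')=\mathcal V$, and all actions of $\hat s$ have regret $O(\delta^{i+1})$ at $x''$. Lemma 5, applied to $x''$, gives an arc $x'\equiv\hat x$ in $Q(\delta)$ with $\hat s(J)\in B(x')$ for all $J\in\mathcal V$.

We show that $x'\in\Phi(\delta)$. Fix a small $\delta$ and a pure $t\subseteq B(x'')$ that agrees with $s$ on $\mathcal W$. By Lemma 5, $x'\in P_t$, and every constraint of $P_t$ tight at $x''$ is tight at $x'$. The segment from $x'$ to $x''$ can thus be prolonged beyond $x''$ within $P_t\subseteq Q(\delta)$. Since $\Phi(\delta)$ is a face containing $x''$, it contains $x'$.

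*Step 4: comparison.* Choose a pure $s'\subseteq B(x')$ equal to $s$ on $\mathcal W$ and to $\hat s$ on $\mathcal V$. This is possible by Steps 1 and 3. The pair $(x',s')$ ties with $(x,s)$ in the lexicographic components $m<j$. Therefore
$$u_\ell(x,y_s^{(j)})\ge u_\ell(x',y_{s'}^{(j)}).$$
If $\hat x(z)\not\equiv0$, all the follower's sets on the path to $z$ lie in $\mathcal V$, so $y_{s'}(z)=y_{\hat s}(z)$. The right-hand side is thus congruent to $u_\ell(\hat x,y_{\hat s}^{(j)})$. We obtain
$$\sum_{i'}(u_\ell\cdot D_{i'j})\,\delta^{i'}\ge-O(\delta^{i+1}).$$
The terms with $i'<i$ vanish by minimality, which proves the lemma. ∎

*Proof of Theorem 1(c).* Let $u_f$ be regular. The finitely many candidates do not depend on $u_\ell$. A completely mixed profile is determined by its distribution over leaves, so any two distinct candidates define a nonzero family $(D_{ij})$. This family has finitely many minimal indices. For all such pairs and indices, we exclude the hyperplane $u_\ell\cdot D_{ij}=0$.

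Let $(x,s)$ be leading, and let $(\hat x,\hat s)$ be another candidate. Every monomial with $D_{ij}\ne0$ is a multiple of a minimal one. By Lemma 6,
$$u_\ell(x,y_s)-u_\ell(\hat x,y_{\hat s})=\sum_{(i,j)\text{ minimal}}\delta^i\epsilon^j\big(u_\ell\cdot D_{ij}+o(1)\big)>0$$
for all small $\delta,\epsilon$. By Lemma 1, $(x(\delta),y_s(\epsilon))$ is the only SSE.

Apply Lemma 4 with $i$ above the orders of all nonzero series among $x(\sigma)$, $x(\sigma)-\xi_\ell(\sigma)$, and $g_{s,b}(x)$. We get a direction that preserves all tight bounds and strictly increases every tight $g_{s,b}$ with $b\notin s$. So there are commitments arbitrarily close to $x(\delta)$ whose only best response is $y_s$. Every SE then attains the SSE value, and hence is the SSE.

The behavioral probabilities of $x(\delta)$ are bounded quotients of convergent series, so they converge to some $\pi_\ell$. Those of $y_s(\epsilon)$ converge to $s$. Taking $\delta=\epsilon^{d+1}$ in part (b) shows that $(\pi_\ell,s)$ is a fine QPSSE. ∎

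## 7 Limits of SSEs are Characterized by Coherent Trembles

*Proof of Theorem 2.*

*(1 ⇒ 2).* Let $\xi_{i,k}(a)$ be the minimum in Definition 4. Given $a\in A(I)$, choose $\hat\pi_i$ that gives probability zero to $a$ and to the last action of $\sigma(I)$, if there is one. Then $\xi_{i,k}(a)/\xi_{i,k}(\sigma(I))$ is the behavioral probability of $a$ under $\hat\pi_{i,k}$, which tends to zero. So $(\xi_k)$ is admissible.

Fix a large $k$. The plan of $\hat\pi_{i,k}$ is $r_{\phi(\hat\pi_i)}$, for a continuous map $\phi:\Pi_i\to\Pi_i$ with $\operatorname{supp}\phi(\theta)\subseteq\operatorname{supp}\theta$.

Such a map is onto, by a standard fixed-point argument. Given $\theta^*$, Kakutani's theorem provides a $\theta$ that, at each $I$, uses only actions maximizing $\theta^*_a-\phi(\theta)_a$. Suppose this maximum is positive at some $I$. Then the differences are positive on the support of $\theta$ and nonnegative off it, although they sum to zero. Hence $\phi(\theta)=\theta^*$.

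The plans of the strategies $\hat\pi_{\ell,k}$ thus exhaust $R_\ell(\xi_k)$. For the follower, $\phi$ fixes every pure strategy, and $\operatorname{supp}\phi(\pi_f)\subseteq\operatorname{supp}\pi_f$. By Lemma 1, statement 1 makes $(\pi_{\ell,k},\pi_{f,k})$ an SSE of $\Gamma(\xi_k)$.

*(2 ⇒ 1).* By Lemma 2, we may take the SSEs to be $(x_k,y_{\pi_f})$. Let $\pi_{\ell,k}$ be the behavioral strategy of $x_k$. We first raise the leader's bounds. With $n=|\Sigma_\ell|$, put
$$\eta_k=\max\big\{\rho(\xi_{\ell,k}),\ \|\pi_{\ell,k}-\pi_\ell\|_\infty^{1/(n+1)}\big\}.$$
Set $\xi'_k(\emptyset)=1$. For $a\in A(I)$, set $\xi'_k(a)=x_k(a)$ if $\pi_{\ell a}=0$, and $\xi'_k(a)=\eta_k\xi'_k(\sigma(I))$ otherwise. For large $k$, induction along sequences gives
$$\xi_{\ell,k}\le\xi'_k\le x_k,\qquad \xi'_k(\sigma)\ge\eta_k^{|\sigma|}x_k(\sigma).$$
Hence $\rho(\xi'_k)\le\eta_k$. The profile remains an SSE, since only alternative commitments have been removed.

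Write $x_k=r_{\theta_k}$ with respect to the new bounds. Then $\theta_k\to\pi_\ell$, and eventually the two have the same support. Let $\lambda_{k,a}=\theta_{k,a}/\pi_{\ell a}$ on this support, and $\lambda_{k,a}=1$ off it. Let $\psi_k$ multiply each action probability by $\lambda_{k,a}$ and renormalize. This map is continuous, preserves supports, tends to the identity, and sends $\pi_\ell$ to $\theta_k$.

Discard finitely many $k$. Assign the plan $r_{\psi_k(\hat\pi_\ell)}$ to each $\hat\pi_\ell$, and the plan $y_{\hat\pi_f}$ to each $\hat\pi_f$. This system is coherent by (1), and statement 1 follows from Lemma 1.

*(2 ⇔ 3).* Clearly 3 implies 2. For the converse, consider the triples $(t,\xi,\pi')$ such that both ratios of $\xi$ are at most $t$ and $\pi'$ is an SSE of $\Gamma(\xi)$. By the Tarski–Seidenberg theorem, they form a semialgebraic set $S$. By statement 2, its closure contains a point with $t=0$ and $\pi'=\pi$.

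The Nash curve selection lemma (Bochnak, Coste, and Roy 1998, Proposition 8.1.13) states that every point in the closure of a semialgebraic set is the value at $0$ of an analytic semialgebraic curve that lies in the set for small positive arguments. The $\xi$-component of such a curve for $S$ is the required scheme. The same argument applies to SEs. ∎

The proof of Theorem 3 uses the fact that a comparison between two responses can be bilinear in the two players' trembles.

*Proof of Theorem 3.* For $\alpha=(\alpha_1,\alpha_2,\alpha_3)$ and $w=(w_0,w_1,w_2)$, consider the equations
$$w_1\alpha_1=(w_0-w_2)\alpha_2,\qquad w_1\alpha_2=(w_0+w_2)\alpha_3,\qquad w_1\alpha_3=w_2\alpha_1.\tag{6}$$
Write them as six inequalities $\alpha^\top M^m w\ge0$, for $m=1,\dots,6$, where the matrices have entries in $\{0,\pm1\}$. Let $M^0=0$.

*The game.* The leader picks one of $c_0,\dots,c_6,e_1,e_2,e_3$. Without observing her, the follower picks one of $b_0,b_1,b_2$. After $b_j$, at an information set $J_j$, he names a number $m\in\{0,\dots,6\}$. At $J_0$ he may instead abstain, denoted by $\bot$.

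The follower pays $10$ for using $b_1$ or $b_2$. In addition, naming $m$ against $c_{m'}$ earns him $1$ if $m=m'$ and $-3$ otherwise. He has no other payoffs.

After any $c_{m'}$, the leader gets $-1$ against $\bot$ and $0$ otherwise. After $e_i$, she gets $-3$ against $\bot$, and $-3-M^m_{ij}$ if $m$ is named at $J_j$.

Let $s_m$ play $b_0$ and name $m$ everywhere, and let $\pi=(c_0,s_0)$.

*The profile is a QPSSE.* For the follower, use the trembles $y_{\hat\pi_f}$ of any admissible sequence. For the leader, mix each strategy with the uniform one at weight $1/k$. Condition (i) holds. Replies exist because the leader's plans are polynomial in $1/k$. Finally, for all $\hat\pi_\ell$ and $\hat\pi_f$,
$$u_\ell(\hat\pi_\ell,y_{\hat\pi_f})\le-y_{\hat\pi_f}(\bot)\le-\xi_f(\bot)=u_\ell(c_0,y_{s_0}).$$

*The perturbed games.* Take bounds with small ratios. Let $\alpha_i=\xi_\ell(e_i)$, and let $w_j>0$ be the free mass at $J_j$ when the follower intends $b_0$.

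The action $b_0$ is always strictly optimal. Naming $m$ at $J_0$ is optimal only if $c_m$ carries at least three quarters of the mass on $c_0,\dots,c_6$. In that case $m$ is the strictly best number at every $J_j$. So a pure sequential best response either is some $s_m$, or abstains and gives the leader at most $-1+o(1)$.

Against $y_{s_m}$, the leader does best by keeping each $e_i$ at its bound. She then earns $\kappa-\alpha^\top M^mw$, where $\kappa=o(1)$ does not depend on $m$. Placing all her free mass on $c_m$ achieves this payoff and makes $y_{s_m}$ the only best response.

If (6) holds, placing the free mass on $c_0$ therefore gives an SSE. Conversely, an SE close to $\pi$ has the response $y_{s_0}$ and pays at most $\kappa$, which forces (6).

*Rational bounds fail.* Multiplying the equations in (6) gives
$$w_1^3=w_2(w_0^2-w_2^2).\tag{7}$$
The partial derivatives of this cubic are $-2w_0w_2$, $3w_1^2$, and $3w_2^2-w_0^2$. They vanish together only at the origin. So (7) is a smooth projective curve of genus one, and every rational map from the projective line to it is constant.

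Suppose that the follower's bounds are rational in $\epsilon$ and that $\pi$ is a limit of SEs. Then $w$ is rational, and (7) holds for infinitely many $\epsilon$, hence identically. Thus $w_1/w_0$ is constant. But this ratio is positive and tends to zero, a contradiction.

*Analytic bounds succeed.* Let $v=\epsilon^3+\cdots$ be the analytic solution of $v-v^3=\epsilon^3$. Put
$$w_0=\frac{1-22\epsilon^4}{1+\epsilon+v},\qquad w_1=\epsilon w_0,\qquad w_2=vw_0 .$$
Give the bound $\epsilon^4$ to each of the $22$ actions at $J_0,J_1,J_2$. Give the bound $\epsilon$ to $b_0$, and $w_j+7\epsilon^4$ to $b_j$ for $j=1,2$. For the leader, give the bound $\epsilon$ to each $c_m$, and put
$$\alpha_1=\epsilon,\qquad\alpha_2=\frac{\epsilon^2}{1-v},\qquad\alpha_3=\frac{\epsilon^3}{1-v^2}.$$
The ratios vanish, the free masses are the $w_j$, and (6) holds. ∎

## 8 Algorithm

We now extend the small-perturbation method of Miltersen and Sørensen (2010) and Farina, Gatti, and Sandholm (2018) to commitment. The input is a rational SEFG and a polynomial scheme, given by full lists of rational coefficients.

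**Theorem 4.** *One can compute in polynomial time a rational $\epsilon^*>0$ with the following property. From any SSE of $\Gamma(\epsilon^*,\epsilon^*)$, one can compute in polynomial time a pair of polynomial plans that is an SSE of $\Gamma(\epsilon,\epsilon)$ for all $0<\epsilon\le\epsilon^*$, together with its exact limit. In particular, a fine QPSSE can be computed in polynomial time with an $\mathsf{NP}$ oracle.*

*Proof.* Consider the following polynomials in $\epsilon$:

- the bounds, and the quantities $\xi_i(\sigma(I))-|\mathcal A|\,\xi_i(a)$ for $a\in A(I)$;
- the slack of each constraint of each $P_s$ at each of its basic solutions;
- the differences $u_\ell(x,y_s)-u_\ell(x',y_{s'})$, where $x$ and $x'$ are basic solutions for $P_s$ and $P_{s'}$.

Each of them can be computed in polynomial time from at most two pure strategies and two bases, by Gaussian elimination on matrices that do not involve $\epsilon$. So there is an explicit $L$, polynomial in the input size, such that each has integer coefficients of magnitude at most $2^L$ once denominators are cleared.

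Let $\epsilon^*=2^{-L-2}$. On $(0,\epsilon^*]$ we have $2^L\epsilon/(1-\epsilon)<1$, so the lowest nonzero term of each polynomial determines its sign. The feasible bases and the optimal bases are therefore the same throughout this interval.

Given an SSE $(x,y_\theta)$ at $\epsilon^*$, pick a pure $s\subseteq\operatorname{supp}\theta$. Find a basis of an optimal vertex for $\max\{u_\ell(x',y_s):x'\in P_s\}$, and let $x(\epsilon)$ be its basic solution. By Lemma 1, $(x(\epsilon),y_s(\epsilon))$ is an SSE on all of $(0,\epsilon^*]$. The follower's limit is $s$. The leader's limit is read off the lowest-order coefficients of $x(a)$ and $x(\sigma(I))$.

For the last claim, use the bounds $\epsilon^{(d+1)|\sigma|}$ for the leader and $\epsilon^{|\sigma|}$ for the follower, where $d$ is the length of the follower's longest sequence. The limit is a fine QPSSE by Theorem 1(b). A pure strategy and a basis certify that a given value is attainable at $\epsilon^*$. An optimal pair can thus be found by binary search and prefix search with an $\mathsf{NP}$ oracle. ∎

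## 9 Conclusions and Future Research

The QPSEs of Definition 1 and the limits of perturbed SEs are incomparable, and each inclusion fails on an open set of games. A vanishing tolerance on response-changing deviations restores existence, and Theorem 1 gives sharp conditions under which it is negligible against all of the follower's trembles. The limits of SSEs are exactly the profiles supported by coherent trembles. Reaching all of them requires algebraic bounds, while one fine QPSSE can be computed exactly with monomial bounds.

We have not given axioms for the limits of SEs that are not strong. The value $\epsilon^*$ in Theorem 4 is also a worst-case bound that we have not tested experimentally. A practical test for whether a larger value already suffices would be useful.

## Appendix

### Omitted Proofs

*Proof of Lemma 4.* We first define the exceptional set. For $m\ge0$ and $Z\subseteq\Sigma_\ell$, let $L_{m,Z}$ be the affine space of vectors that agree on $Z$ with the coefficient of $\delta^m$ in $\xi_\ell$ and solve the flow equations. For $m>0$ we use the homogeneous flow equations.

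For a pure $s$ and a set $T$ of follower's actions, consider
$$\Psi(\bar x,u_f)=\big(g_{s,b}(\bar x)\big)_{b\in T}.$$
Restrict $\bar x$ to the open subset $O$ of $L_{m,Z}$ on which the linear map $\Psi(\bar x,\cdot)$ is onto. There $\Psi$ is a submersion. By the parametric transversality theorem (Guillemin and Pollack 1974), for almost every $u_f$ the derivative of $\Psi(\cdot,u_f)$ is onto at each of its zeros in $O$. There are countably many tuples $(m,Z,s,T)$, so almost every $u_f$ has this property for all of them. Fix such a $u_f$.

Suppose that $\sum_{b\in T_i}\lambda_bg_{s,b}$ vanishes on $E_i$, with $\lambda\ne0$. Define the *level* of $b\in A(J)$ as $\min_{h\in J}\operatorname{ord}x(h)$. Let $m\le i$ be the least level with a nonzero coefficient, and let $T$ consist of the actions of $T_i$ with level $m$.

A form of level above $m$ involves only sequences with $\operatorname{ord}x(\sigma)>m$. These sequences lie in $Z_m$, so the form vanishes on $E_m$. Since $E_m\subseteq E_i$, the forms indexed by $T$ are linearly dependent on $E_m$.

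Let $\bar x$ be the coefficient of $\delta^m$ in $x$. It lies in $L_{m,Z_m}$, whose direction space is $E_m$, and it satisfies $\Psi(\bar x,u_f)=0$. To reach a contradiction, it remains to show that $\bar x\in O$.

For $b\in T\cap A(J)$, start at a node of $J$ where $x$ has order $m$, and play $b$. From there, follow $s$ at the follower's nodes, and choose actions that preserve the order $m$ at the leader's nodes. We reach a leaf $z_b$ with $\bar x(z_b)>0$. So $u_f(z_b)$ has a nonzero coefficient in $g_{s,b}(\bar x)$. Since $b\ne s(J)$, it occurs in another $g_{s,b'}$ only if $b'$ belongs to an information set strictly after $J$. The matrix of $\Psi(\bar x,\cdot)$ thus has a triangular $|T|\times|T|$ submatrix with nonzero diagonal. Hence $\bar x\in O$. ∎

*Proof of Lemma 5.* Choose $s$ such that $(x,s)$ is feasible. By Lemma 4, the map $(g_{s,b})_{b\in T_i}$ on $E_i$ has a linear right inverse. So there is an arc $\nu=O(\delta^{i+1})$ in $E_i$ with $g_{s,b}(x+\nu)=0$ for all $b\in T_i$. Put $x'=x+\nu$.

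The coordinates in $Z_i$ are unchanged. The other bounds have slack of order at most $i$, so they still hold. At sets outside $\mathcal V_i(x)$, the forms $g_{s,b}$ involve only coordinates in $Z_i$ and are unchanged. At sets in $\mathcal V_i(x)$, the forms with $b\notin T_i\cup s$ have order at most $i$ and stay positive.

Hence $x'\in P_s$. At both $x$ and $x'$ the regrets equal the forms $g_{s,b}$, and both claims follow. ∎

*Proof of Observation 1.* Chance picks $j\in\{1,2\}$ uniformly and shows it to the leader. At $I_j$ she either exits, with payoff $30$, or enters. After entering, she chooses $p_j$ or $q_j$ at $I'_j$. The follower then chooses $b_1$ or $b_2$ at a single information set.

The follower earns $1$ at $(p_j,b_j)$ and at $(q_j,b_{3-j})$, and $0$ elsewhere. After entering in branch $j$, the leader earns $20$ if she played $p_j$, plus $1$ if the follower played $b_j$. We allow every payoff to be changed by up to $0.01$.

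Suppose that $\pi$ is a QPSE. It is an SE, so the leader exits in both branches. Let $\alpha_j>0$ be the probability of entering at $I_j$ under $\pi_{\ell,k}$, and let $t_j$ be the probability of $p_j$ under $\pi_\ell$. Below, $\Delta_k$ is twice the numerator of $G_k$.

*Claim A: if $t_j\ge3/4$, then $\pi_f=b_j$.* Consider the deviation at $I_{3-j}$ that still exits but prescribes $q_{3-j}$. The follower then strictly prefers $b_j$ in both branches, so $b_j$ is the only reply. Branch $3-j$ contributes nothing to $\Delta_k$. Thus $\Delta_k$ is a positive multiple of $\hat\pi_{f,k}(b_j)-\pi_{f,k}(b_j)$. Since $\hat\pi_{f,k}(b_j)\to1$, the inequality $\Delta_k\le0$ forces $\pi_f=b_j$.

*Claim B: if $t_j<3/4$, the deviation to $p_j$ at $I_j'$ has $\Delta_k\ge3.98\,\alpha_j-1.02\,\alpha_{3-j}$, and $\Delta_k>0$ if the reply is $\pi_f$.* Conditional on entry, branch $j$ gains at least $5-1.02$. The other branch loses at most $1.02$, and it is unaffected if the reply is $\pi_f$.

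By symmetry, assume that $\alpha_1\ge\alpha_2$ for infinitely many $k$. Claim B gives $t_1\ge3/4$. Claim A then gives $\pi_f=b_1$, and hence $t_2<3/4$.

By Claim B, the deviation to $p_2$ must be deterred by a reply that uses $b_2$. For large $k$, the optimality of $b_2$ requires $0.47\,\alpha_1\le1.02\,\alpha_2$, so $\alpha_1\le3\alpha_2$. But then $\Delta_k\ge(3.98-3.06)\,\alpha_2>0$, a contradiction. ∎

*Proof of Observation 3.* Let $u_f=0$. The leader gets $0$ against column $L$. Against column $R$, she gets $1$ from $U$ and $2$ from $D$. Put $\beta=\xi_f(R)$.

Let the leader place her free mass on $U$, and let the follower play $R$ with probability $2\beta$. This profile pays at least $2\beta$. Any commitment pays at most $2\beta$ when $R$ has probability $\beta$. So the profile is an SE, and these SEs converge to $(U,L)$.

Consider the deviation to $D$. With the reply $L$, we have $G_k=\pi_{f,k}(R)>0$. With any other reply, $G_k\to2\hat\pi_f(R)>0$. Both cases violate Definition 2. ∎

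*Proof of Observation 4.* The leader exits with payoff $1000$, or plays $e_1$ or $e_2$. After $e_1$, she chooses $A$, $B$, or $C$ at an information set $I$. A fair coin then leads to one of two information sets of the follower: $J$, with actions $Y,N$, or $J'$, with actions $L,R$. The action $e_2$ leads directly to $J$. The payoffs are:

| | $Y$ | $N$ | $L$ | $R$ |
|---|---|---|---|---|
| $A$ | $0,\ 2$ | $-100,\ 0$ | $0,\ 1$ | $-10,\ 0$ |
| $B$ | $0,\ 0$ | $-100,\ 0$ | $5,\ -1$ | $-10,\ 0$ |
| $C$ | $0,\ 2$ | $1,\ 0$ | $3,\ -1$ | $2,\ 0$ |
| $e_2$ | $0,\ -1$ | $0,\ 0$ | | |

Let $r=x(e_2)/x(e_1)$, and let $p$ be the leader's distribution at $I$. Then $Y$ is optimal exactly when $p_A+p_C\ge r$, and $L$ exactly when $p_A\ge1/2$. For $r\in[0.7,0.8]$, the leader's best payoff conditional on $e_1$ is:

- $7/4-r$ under $(Y,L)$, attained only at the nondegenerate vertex $p(r)=(1/2,\,1-r,\,r-1/2)$;
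- $1$ under $(Y,R)$, attained only at $C$;
- negative whenever $N$ is played.

After any sufficiently small change of the payoffs, the first value is still decreasing with slope near $-1$, and it equals the second at some $r^*$ near $3/4$.

Give the bound $\epsilon$ to exit and to $e_1$, the bound $(r^*-\epsilon)\epsilon$ to $e_2$, the bound $\epsilon^3$ to $A,B,C$, and the bound $\epsilon^2$ to the follower's actions. The last two groups of bounds affect the leader's payoff conditional on entry by $O(\epsilon^2)$.

Suppose that an SSE exceeds the bounds on $e_1,e_2$ by a total of $t\epsilon$. This forgoes about $1000\,t\epsilon$. Payoffs after entry are at most about $5$, so $t<0.01$. Then $r$ moves by at most $t$, and the values listed above show that the benefit is at most $3t\epsilon+O(\epsilon^3)$. Hence $t=O(\epsilon^2)$ and $r=r^*-\epsilon+O(\epsilon^2)$. Conditional on $e_1$, the response $(Y,L)$ thus beats $(Y,R)$ by order $\epsilon$. The SSEs converge to the profile with exit, $p(r^*)$, and $(Y,L)$.

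Now take any tremble system satisfying (i). Since $Y$ is optimal, $\limsup x_k(e_2)/x_k(e_1)\le r^*$. The only reply to the deviation $(I,C)$ is therefore $(Y,R)$.

Without the follower's trembles, the gain is zero by the choice of $r^*$. At $C$, trembles to $N$ and to $L$ both help the leader. At $p(r^*)$, trembles to $N$ and to $R$ both hurt her, each at a rate greater than $1$. These effects add, because no path meets both $J$ and $J'$. Hence $G_k\ge\mu_k$ for large $k$, and the limit is not fine. ∎

*Proof of Observation 5.* The leader exits with payoff $3$, or plays $e_1$ or $e_2$. After $e_j$, she chooses $p$ or $q$ at $I_j$. The follower then chooses $P$ or $Q$ at a single information set. The payoffs are $(1,3)$ at $(p,P)$, $(2,1)$ at $(q,Q)$, and $(0,0)$ at the other leaves after entry. Let $\pi$ prescribe exit, $p$ at both $I_j$, and $P$.

Let the tremble system mix every strategy with the uniform one at weight $1/k$. Condition (i) holds, and replies exist because all plans are polynomial in $1/k$. No deviation at the root gains, since exit has the highest payoff.

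After a deviation at one $I_j$, the follower still assigns probability at least $1/2-o(1)$ to $p$. So $P$ is the only reply, and $p$ is strictly best against its trembles. Thus $\pi$ is a QPSSE.

Suppose that SEs of $\Gamma(\xi_k)$ converge to $\pi$. Let the leader keep her probabilities at the root and play $q$ with probability $1-\rho(\xi_{\ell,k})$ at both $I_j$. This commitment is feasible, and its only best response tends to $Q$. Her payoff conditional on entry rises from $1+o(1)$ to $2-o(1)$, a contradiction.

All the payoff comparisons used here are strict, so they persist under small changes of the payoffs. ∎
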